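# Big pure mapping class groups surject onto ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the closure of the compactly supported mapping class group of any infinite-type surface surjects onto every homomorphic image of a nonprincipal ultraproduct that has cardinality at most the continuum. In infinite genus, its countable quotients are exactly the countable groups of this kind. We also show that every group of cardinality at most the continuum embeds in a quotient. The existence results extend to all uncountable closed normal subgroups, including the Torelli group.

## 1. Introduction

Let $S$ be a connected, orientable surface of infinite type with finitely many boundary components, all compact. Write $\mathrm{PMCG}_c(S)$ for the group of compactly supported mapping classes and $G(S)$ for its closure in $\mathrm{MCG}(S)$. When at most one end is accumulated by genus, $G(S)$ is the whole pure mapping class group [PV]. For the Loch Ness monster $L$, the one-ended surface without boundary, $G(L)=\mathrm{MCG}(L)$.

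Domat, with Dickmann in the case of $L$, proved that $G(S)$ is never perfect and that it has discontinuous homomorphisms onto $\mathbb Q$ [Dom]. Further abelian quotients and homology classes of big mapping class groups were found in [MT, PW], and Dickmann determined which pure mapping class groups have automatic continuity [Dic]. This leaves the broader question of which groups are quotients of $G(S)$.

Call a group an **ultraproduct image** if it is a quotient of $\prod_{k\in\mathbb N}H_k/\mathcal U$ for some groups $H_k$ and some nonprincipal ultrafilter $\mathcal U$. This class has been studied by Bergman [Ber] and Corson [Cor]. The cardinality of $G(S)$ is $\mathfrak c=2^{\aleph_0}$, and we prove that size is the only obstruction within this class.

**Theorem A.** *Every ultraproduct image of cardinality at most $\mathfrak c$ is a quotient of $G(S)/\mathrm{PMCG}_c(S)$. In particular, $G(S)$ surjects onto every nonprincipal ultraproduct of a sequence of countable groups.*

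For countable groups the converse holds.

**Theorem B.** *If $S$ has infinite genus, then a countable group is a quotient of $G(S)$ if and only if it is an ultraproduct image. For arbitrary $S$, the same statement holds for $G(S)/\mathrm{PMCG}_c(S)$.*

Thus the countable quotients of $G(S)$ are the same for all surfaces of infinite genus. Not every group occurs: $\mathbb Z$ does not [APV]. There is, however, no restriction on subgroups of quotients.

**Theorem C.** *Every group of cardinality at most $\mathfrak c$ embeds in a quotient of $G(S)$.*

Domat's results also cover the Torelli group, which is an uncountable closed normal subgroup of $G(S)$ (see [AGKMTW]). We treat all such subgroups at once.

**Theorem D.** *Let $N$ be an uncountable closed normal subgroup of $G(S)$. Then $N$ surjects onto every ultraproduct image of cardinality at most $\mathfrak c$, and every group of cardinality at most $\mathfrak c$ embeds in a quotient of $N$. In particular, $N$ is not perfect and does not have automatic continuity.*

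Here are some concrete cases.

**Corollary E.** *The quotients of $G(S)$, and of each $N$ as above, include:*

1. *every compact metrizable group;*
2. *every complex linear algebraic group;*
3. *a group elementarily equivalent to any given group.*

For example, $\mathrm{MCG}(L)$ surjects onto $\mathrm{SO}(3)$ and onto every finite group. Through $\mathrm{PSL}_2(\mathbb C)$ it acts transitively on hyperbolic $3$-space, although all of its continuous isometric actions have bounded orbits [MR]. By contrast, the mapping class group of the sphere minus a Cantor set has no proper normal subgroup of countable index [Vla].

Like [Dom], we apply the projection axioms of [BBF1] to the orbit of an end-separating curve. We need the exact form of these axioms from [BBFS]. The idea of using many counting functions, of which only boundedly many fail to be additive on a given pair, comes from the work of Bestvina, Bromberg and Fujiwara on verbal width [BBF2], which follows Rhemtulla [Rhe]. Counting with values in a noncommutative group appears in [Rol]. Theorems A, B and D also use Sela's theorem that Diophantine sets in free groups are equational [Se2]. Theorem C and Corollary E do not.

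## 2. Outline

Fix an end-separating curve $\gamma$. Given $g\in G(S)$, list in order the translates of $\gamma$ about which $g\gamma$ twists a large amount relative to $\gamma$. The twisting numbers form a word. The word of $gh$ is obtained from those of $g$ and $h$ by cancellation, except for at most six letters.

Now let $F$ be a free group, and read different ranges of twisting numbers in different coordinates of $F^n$. This gives a surjective map $G(S)\to F^n$ that is multiplicative on each pair in all but six coordinates. Using a sequence of curves that leave every compact set, with $n\to\infty$, we obtain a homomorphism onto a reduced power $\Gamma$ of $F$. The group $\Gamma$ contains a free group of rank $\mathfrak c$ over which it solves no new equations. This yields all the quotients above.

For the converse, we cut a countable set of homeomorphisms along a sparse family of compact shells. Countability lets us choose the family so that the homeomorphisms supported on it have central image. The quotient is then an image of an infinite direct product.

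Section 3 contains background. Section 4 builds the words and Section 5 builds the homomorphism. Section 6 proves Theorems A, C and D and Corollary E. Section 7 proves Theorem B, and Section 8 lists some questions. The surface $L$ has no end-separating curves, and the appendix completes the construction for it.

## 3. Background

### 3.1. Big mapping class groups

Homeomorphisms preserve orientation and fix $\partial S$ pointwise. For a compact subsurface $K$, the classes with a representative equal to the identity on $K$ form an open subgroup of countable index. These subgroups are a neighborhood basis of the identity. By isotopy extension, a homeomorphism representing an element of $G(S)$ agrees on any given compact set with a compactly supported homeomorphism.

A simple closed curve is **end-separating** if it separates $S$ and each side is noncompact or contains a component of $\partial S$. The next lemma is [Dom, Lemma 4.1], with boundary components allowed to play the role of ends.

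**Lemma 3.1.** *If $\gamma$ is end-separating and $g\in G(S)$, then $g\gamma=\gamma$ or $i(\gamma,g\gamma)>0$.*

*Proof.* Suppose $i(\gamma,g\gamma)=0$. Choose a compactly supported homeomorphism $h$ such that $h\gamma$ represents $g\gamma$ and is disjoint from $\gamma$. Choose a large compact connected subsurface $K$ containing $\gamma$, $\partial S$ and the support of $h$. The curve $\gamma$ cuts $K$ into pieces $A$ and $B$, each containing a component of $\partial K$. Say $h\gamma\subset A$. Since $h$ fixes $\partial K$, we have $B\subset hB$. These two surfaces have the same Euler characteristic, so $\gamma$ and $h\gamma$ cobound an annulus. ∎

### 3.2. Annular projections

Let $\mathbf Y$ be the $G(S)$-orbit of an essential, nonperipheral, end-separating curve. For $Y\in\mathbf Y$, consider the lifts of closed geodesics that cross the annular cover associated to $Y$, with the metric of the annular curve graph. For $X\ne Y$, let $\pi_Y(X)$ be the set of crossing lifts of $X$. It is nonempty by Lemma 3.1.

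Two crossing lifts $a,b$, oriented from the same end of the annulus to the other, have an algebraic intersection number $a\cdot b$. It is antisymmetric and invariant under mapping classes. We use the following facts from [MM, §2.4]. They can be checked in a finite-type subsurface containing the curves involved.

- Distinct lifts $a,b$ are at distance $1+|a\cdot b|$.
- $|a\cdot c-a\cdot b-b\cdot c|\le1$.
- If $a\in\pi_Y(X)$ and $b\in\pi_Y(T_Y^mX)$, then $a\cdot b$ equals $m$ up to a universally bounded error, for a suitable sign convention.

The projections $\pi_Y$ satisfy the projection axioms of [BBF1] with a universal constant $\theta$ [Dom, §3.4]. In particular, for $X\neq Z$ only finitely many $Y$ have $\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))>\theta$. We may therefore apply the following theorem.

**Theorem 3.2** ([BBFS, Theorem 4.1 and Lemma 4.13]). *There are equivariant nonempty sets $\pi'_Y(X)$, contained in the $\theta$-neighborhood of $\pi_Y(X)$, such that*
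$$\operatorname{diam}\big(\pi'_Y(X)\cup\pi'_Y(Z)\big)>11\theta\quad\Longrightarrow\quad \pi'_Z(X)=\pi'_Z(Y).$$

For $X,Z\neq Y$, let $\tau_Y(X,Z)$ be the average of the largest and smallest values of $a\cdot b$ with $a\in\pi'_Y(X)$ and $b\in\pi'_Y(Z)$. Write $X\sim_YZ$ if $\pi'_Y(X)=\pi'_Y(Z)$. Equivalent curves are interchangeable as arguments of $\tau_Y$. The facts above give a constant $\kappa>0$ with the following properties.

- **(T1)** $\tau$ is $G(S)$-invariant, and $\tau_Y(Z,X)=-\tau_Y(X,Z)$.
- **(T2)** $|\tau_Y(X,Z)-\tau_Y(X,W)-\tau_Y(W,Z)|\le\kappa$.
- **(T3)** If $|\tau_Y(X,Z)|>\kappa$, then $X\ne Z$, $X\sim_ZY$ and $Z\sim_XY$.
- **(T4)** For fixed $X,Z$, only finitely many $Y$ have $|\tau_Y(X,Z)|>\kappa$.
- **(T5)** $|\tau_Y(X,T_Y^mX)-m|\le\kappa$.

### 3.3. Equations and ultraproducts

A group $E$ is **equationally compact** [Myc] if a system of equations with coefficients in $E$, in any number of unknowns, has a solution whenever all of its finite subsystems do. Compact Hausdorff groups are equationally compact by Tychonoff's theorem. So are algebraically compact abelian groups, and so are finite products of equationally compact groups.

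A homomorphism $\iota\colon A\to\Gamma$ is **pure** if every finite system of equations with coefficients in $A$ whose image under $\iota$ has a solution in $\Gamma$ has a solution in $A$. A pure homomorphism is injective. The following lemma is standard.

**Lemma 3.3.** *If $\iota\colon A\to\Gamma$ is pure and $E$ is equationally compact, then every homomorphism $\rho\colon A\to E$ extends to $\Gamma$.*

*Proof.* An extension is a solution of the system $y_{gh}=y_gy_h$, $y_{\iota(a)}=\rho(a)$, with unknowns indexed by $\Gamma$. Take a finite subsystem and replace each $\rho(a)$ by $a$. The resulting system is solved in $\Gamma$ by $y_g=g$, so it has a solution in $A$. Applying $\rho$ gives a solution in $E$. ∎

A finite coefficient-free system $\Sigma(x,\bar y,\bar z)$ defines a **Diophantine family** of sets
$$D(\bar c)=\{x:\exists\bar y\ \ \Sigma(x,\bar y,\bar c)\}.$$
Sela proved that, for each such family in a nonabelian free group of finite rank, there is a bound on the length of strictly decreasing chains of the form $D(\bar c_1)\supsetneq D(\bar c_1)\cap D(\bar c_2)\supsetneq\cdots$ [Se2, §2]. We also use that all nonabelian free groups are elementarily equivalent [KM, Se1].

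**Lemma 3.4.** *A group is an ultraproduct image if and only if it is a quotient of an equationally compact group.*

*Proof.* The diagonal map from a group to its ultrapower is pure. By Lemma 3.3, an equationally compact group is therefore a retract of its ultrapower.

Conversely, every ultraproduct is a quotient of an ultraproduct $E$ of nonabelian free groups. We show that $E$ is equationally compact. Each of Sela's bounds is a first-order sentence, so it holds in $E$ by Łoś's theorem. Hence any intersection of members of a single Diophantine family in $E$ equals a finite subintersection.

Take a finitely solvable system over $E$. By Zorn's lemma, assign values to a maximal set of unknowns so that the system remains finitely solvable. Suppose an unknown $x$ is still unassigned. For each finite subsystem, consider the set of values that $x$ takes in its solutions. These sets have the finite intersection property, and each belongs to one of countably many Diophantine families. Their intersection thus equals a countable subintersection. It is nonempty because $E$ is $\aleph_1$-saturated. So $x$ can be assigned a value, contradicting maximality. ∎

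## 4. Building words

Let $\mathbf Y$ be as in Section 3.2. For $X,Z\in\mathbf Y$, define the finite set
$$I(X,Z)=\{Y\in\mathbf Y\setminus\{X,Z\}:|\tau_Y(X,Z)|>3\kappa\}.$$
For distinct $Y,Y'\in I(X,Z)$, write $Y<Y'$ if $|\tau_Y(X,Y')|>\kappa$. This condition does not involve $Z$.

The next two lemmas are versions of [BBFS, Proposition 2.3 and Lemma 3.6]. We include proofs because we need to keep track of signed twisting numbers.

**Lemma 4.1.** *The relation $<$ is a total order, and $I(Z,X)$ carries the opposite order. If $Y<Y'$, then $Y\sim_{Y'}X$ and $Y'\sim_YZ$.*

*Proof.* Suppose $Y<Y'$. By (T3), $Y\sim_{Y'}X$. Hence $\tau_{Y'}(Y,Z)=\tau_{Y'}(X,Z)$, and (T3) gives $Y'\sim_YZ$. The same equality shows that $Y'$ precedes $Y$ in $I(Z,X)$. Also $\tau_{Y'}(X,Y)=0$, so $Y'\not<Y$.

If $Y\not<Y'$, then $|\tau_Y(Y',Z)|>\kappa$ by (T2). Thus $Y\sim_{Y'}Z$, which gives $Y'<Y$.

Finally, if $Y<Y'<Y''$, then $\tau_{Y'}(Y,Y'')=\tau_{Y'}(X,Z)$. So $Y''\sim_YY'\sim_YZ$, and $Y<Y''$. ∎

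Let $w(X,Z)$ be the sequence of numbers $\tau_Y(X,Z)$, for $Y\in I(X,Z)$ in increasing order. We regard it as a word. It is invariant under $G(S)$, and $w(X,X)$ is empty. For a word $a$, let $\bar a$ be obtained by reversing $a$ and changing all signs. Then $w(Z,X)=\overline{w(X,Z)}$.

**Lemma 4.2.** *For any $X,Z,W\in\mathbf Y$ there are words $a,b,c$, and words $u_1,u_2,u_3$ of length at most two, such that*
$$w(X,Z)=a\,u_1\,\bar b,\qquad w(Z,W)=b\,u_2\,\bar c,\qquad w(X,W)=a\,u_3\,\bar c.$$

*Proof.* Let $A_X$ be the set of $Y\notin\{X,Z,W\}$ with $Z\sim_YW$ and $|\tau_Y(X,Z)|>3\kappa$. It lies in both $I(X,Z)$ and $I(X,W)$, and it inherits the same order and the same letters from each. Let $a$ be the resulting word. Define $A_Z,b$ and $A_W,c$ by permuting the roles of the three curves. By symmetry, it suffices to prove the formula for $w(X,Z)$.

First, $A_X$ is an initial segment of $I(X,Z)$. Indeed, suppose $Y<Y'$ and $Y'\in A_X$. Then $\tau_{Y'}(Y,W)=\tau_{Y'}(X,Z)$. By (T3), $Y\ne W$ and $W\sim_YY'\sim_YZ$, so $Y\in A_X$. Likewise $A_Z$ is a final segment. The two segments are disjoint, since a common element $Y$ would satisfy $X\sim_YZ$.

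Now let $Y_1<Y_2<Y_3$ in $I(X,Z)$. We claim that $Y_1\in A_X$ or $Y_3\in A_Z$. If $Y_2=W$, then $Y_1\in A_X$ by Lemma 4.1. Otherwise, by (T2) and symmetry, we may assume $|\tau_{Y_2}(X,W)|>\kappa$. Since $Y_1\sim_{Y_2}X$, property (T3) gives $Y_1\neq W$ and $W\sim_{Y_1}Y_2\sim_{Y_1}Z$. So $Y_1\in A_X$. Therefore at most two elements lie between the two segments. ∎

Next we compute the word of a product of twists. Fix distinct $\gamma,\gamma'\in\mathbf Y$, and put $C=\sup_Y|\tau_Y(\gamma,\gamma')|$. This is finite by (T4).

**Lemma 4.3.** *Let $k$ be odd and let $g=T_{\gamma'}^{m_1}T_\gamma^{m_2}\cdots T_{\gamma'}^{m_k}$, with all $|m_j|>4\kappa$. Then $w(\gamma,g\gamma)$ has a subsequence $t_1,\dots,t_k$ with $|t_j-m_j|\le\kappa$, and all its other letters have absolute value at most $C$.*

*Proof.* Let $\delta_j=\gamma$ for even $j$ and $\delta_j=\gamma'$ for odd $j$. Let $g_j$ be the product of the first $j$ factors of $g$. Put $Y_j=g_j\delta_j$ for $0\le j\le k$, and $Y_{k+1}=g\gamma$. For $1\le j\le k$,
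$$(Y_{j-1},Y_j,Y_{j+1})=g_{j-1}\big(\delta_{j-1},\ \delta_j,\ T_{\delta_j}^{m_j}\delta_{j-1}\big).$$
By (T5), the number $t_j=\tau_{Y_j}(Y_{j-1},Y_{j+1})$ is within $\kappa$ of $m_j$.

We claim that $Y_i\neq Y_j$ and $Y_i\sim_{Y_j}Y_{j-1}$ whenever $i<j$. This is clear for $i=j-1$. For $i<j-1$, induction on $j$ gives $\tau_{Y_{j-1}}(Y_i,Y_j)=t_{j-1}$, and (T3) applies. Symmetrically, $Y_l\sim_{Y_j}Y_{j+1}$ for $l>j$. It follows that $Y_1<\dots<Y_k$ in $I(\gamma,g\gamma)$, with letters $t_1,\dots,t_k$.

Any other $Y\in I(\gamma,g\gamma)$ lies between some $Y_j$ and $Y_{j+1}$, where we regard $Y_0$ and $Y_{k+1}$ as the endpoints. By Lemma 4.1, its letter is $\tau_Y(Y_j,Y_{j+1})$. The pair $\{Y_j,Y_{j+1}\}$ is a translate of $\{\gamma,\gamma'\}$, so this letter has absolute value at most $C$. ∎

## 5. Constructing the homomorphism

Let $F$ be the free group whose basis is the set of finite binary strings, and let $J=\{(n,i):1\le i\le n\}$. Call a subset of $J$ **thin** if the number of its elements with first coordinate $n$ is bounded independently of $n$. Finite unions of thin sets are thin, and $J$ is not thin. Define
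$$\Gamma=F^J\big/\{x\in F^J: x\text{ has thin support}\}.$$

**Theorem 5.1.** *Let $N$ be an uncountable closed normal subgroup of $G(S)$. There is a homomorphism $\Phi\colon G(S)\to\Gamma$ that is trivial on $\mathrm{PMCG}_c(S)$ and maps every neighborhood of the identity in $N$ onto $\Gamma$.*

For the rest of this section we assume $S\neq L$. Then the total number of ends and boundary components is at least two. We begin with the map associated to a single curve.

**Lemma 5.2.** *Let $\gamma$ be end-separating, and let $f\in N$ satisfy $\gamma'=f\gamma\neq\gamma$. For each $n\geq1$ there is a map $q\colon G(S)\to F^n$ such that:*

1. *$q(g)$ depends only on $g\gamma$, and $q(g)=1$ if $g\gamma=\gamma$;*
2. *for all $g,h$, the elements $q(gh)$ and $q(g)q(h)$ differ in at most six coordinates;*
3. *$q$ maps $N\cap\langle T_\gamma,T_{\gamma'}\rangle$ onto $F^n$.*

*Proof.* Use the orbit of $\gamma$ as $\mathbf Y$, and choose an integer $M>C+4\kappa$. Let $\Lambda\subset F^n$ be the countable set of elements with at most one nontrivial coordinate. Choose an injection $r\colon\Lambda\to\{2,3,\dots\}$. For a real number $t$, define
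$$\lambda(t)=\begin{cases}x&\text{if }|t-r(x)M|\le\kappa\text{ for some }x\in\Lambda,\\ x^{-1}&\text{if }|t+r(x)M|\le\kappa\text{ for some }x\in\Lambda,\\ 1&\text{otherwise.}\end{cases}$$
The intervals involved are disjoint, so $\lambda$ is well defined, and $\lambda(-t)=\lambda(t)^{-1}$. Extend $\lambda$ multiplicatively to words and put
$$q(g)=\lambda\big(w(\gamma,g\gamma)\big).$$
Property (1) is immediate.

For (2), apply Lemma 4.2 to $\gamma,g\gamma,gh\gamma$. Since $w(g\gamma,gh\gamma)=w(\gamma,h\gamma)$, we get
$$q(g)q(h)=\lambda(a)\lambda(u_1)\lambda(u_2)\lambda(c)^{-1},\qquad q(gh)=\lambda(a)\lambda(u_3)\lambda(c)^{-1}.$$
The words $u_1,u_2,u_3$ have at most six letters in total, and each letter affects at most one coordinate.

For (3), write a given element of $F^n$ as $x_1\cdots x_n$ with $x_i\in\Lambda$. Take the sequence of exponents $r(x_1)M,\dots,r(x_n)M$, followed by $\sum_ir(x_i)$ copies of $-M$. Let $g$ be the alternating product of powers of $T_{\gamma'}$ and $T_\gamma$ with these exponents, beginning with $T_{\gamma'}$.

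The exponents sum to zero, and $T_{\gamma'}=fT_\gamma f^{-1}$ equals $T_\gamma$ modulo $N$. Hence $g\in N$. If the number of factors is even, the last one fixes $\gamma$ and can be dropped when computing $q(g)$. The function $\lambda$ is trivial on $[-C,C]$ and within distance $\kappa$ of $-M$. Lemma 4.3 therefore gives $q(g)=x_1\cdots x_n$. ∎

We need such pairs of curves arbitrarily far out in the surface.

**Lemma 5.3.** *For every compact set $K$ there are $f\in N$ and an end-separating curve $\gamma$ such that $f\gamma\ne\gamma$ and both curves are disjoint from $K$.*

*Proof.* Enlarge $K$ to a connected subsurface that contains $\partial S$ and has at least two boundary components. We may also arrange that each complementary component has one boundary curve and is either a punctured disk or of infinite type.

By the Alexander method [HMV], there is a locally finite family of curves and arcs such that every nontrivial mapping class moves one of them. Only finitely many of these meet $K$, and they include all the arcs. The elements of $N$ that fix $K$ pointwise and fix these finitely many members form a subgroup of countable index. It contains some $f\neq1$, and $f$ moves a curve $c$ in a component $U$ of $S\setminus K$. In particular, $U$ has infinite type and $c$ is essential and nonperipheral in $U$.

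Choose a compact subsurface $R\subset\overline U$ containing $\partial U$ and $c$, whose other boundary curves each cut off a noncompact subsurface. Take $R$ large enough that $c$ is nonperipheral in $R$ and some nonperipheral curve of $R$ separates $\partial U$ from another boundary component. Applying a high power of a pseudo-Anosov mapping class of $R$ to the latter curve gives an end-separating curve $\gamma_0\subset U$ with $i(\gamma_0,c)>0$.

We claim that $f$ moves one of the end-separating curves $T_c^k\gamma_0$, $k\ge0$. If not, then $T_{fc}^k\gamma_0=T_c^k\gamma_0$ for all $k$. For every curve $\delta$,
$$\lim_{k\to\infty}\tfrac1k\,i(T_c^k\gamma_0,\delta)=i(c,\gamma_0)\,i(c,\delta)$$
by [FM, Proposition 3.4], and similarly for $fc$. Since $i(fc,\gamma_0)=i(c,\gamma_0)>0$, we obtain $i(fc,\delta)=i(c,\delta)$ for all $\delta$. This forces $fc=c$, a contradiction.

Let $\gamma$ be one of the curves that $f$ moves. Both $\gamma$ and $f\gamma$ lie in $U$. ∎

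*Proof of Theorem 5.1 for $S\neq L$.* By Lemma 5.3, choose end-separating curves $\gamma_n$ and $\gamma_n'=f_n\gamma_n\ne\gamma_n$, with $f_n\in N$, so that the sets $\gamma_n\cup\gamma_n'$ have pairwise disjoint neighborhoods leaving every compact set. Let $q_n\colon G(S)\to F^n$ be given by Lemma 5.2. Let $\Phi(g)$ be the class in $\Gamma$ of
$$(q_n(g))_n\in\prod_nF^n=F^J.$$

By Lemma 5.2(2), $\Phi$ is a homomorphism. A compactly supported class fixes all but finitely many $\gamma_n$, so it lies in the kernel.

Given $(x_n)\in\prod_nF^n$, choose $g_n\in N\cap\langle T_{\gamma_n},T_{\gamma_n'}\rangle$ with $q_n(g_n)=x_n$. The product $g=\prod_{n\ge n_0}g_n$ converges, and it lies in $N$ because $N$ is closed. For $n\ge n_0$ we have $g\gamma_n=g_n\gamma_n$, and hence $q_n(g)=x_n$. So $\Phi(g)$ is the class of $(x_n)$. For large $n_0$, the element $g$ lies in any prescribed neighborhood of the identity. ∎

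## 6. Proofs of Theorems A, C and D

Let $F_{\mathfrak c}$ be the free group on generators $e_\alpha$ indexed by infinite binary sequences $\alpha$. Write $\alpha|n$ for the string formed by the first $n$ digits of $\alpha$. Define $\iota\colon F_{\mathfrak c}\to\Gamma$ by sending $e_\alpha$ to the class of the function $(n,i)\mapsto\alpha|n$.

**Lemma 6.1.** *The homomorphism $\iota$ is pure.*

*Proof.* Consider a finite system whose coefficients involve the distinct generators $e_{\alpha_1},\dots,e_{\alpha_r}$, and suppose it has a solution in $\Gamma$. Lift this solution to $F^J$. The equations then hold at all coordinates outside a thin set. Choose such a coordinate $(n,i)$ with $n$ large enough that the strings $\alpha_j|n$ are distinct. The homomorphism $F\to F_{\mathfrak c}$ that sends $\alpha_j|n$ to $e_{\alpha_j}$ and kills the other generators carries the solution at this coordinate to a solution in $F_{\mathfrak c}$. ∎

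*Proof of Theorem A.* Let $B$ be an ultraproduct image with $|B|\le\mathfrak c$. By Lemma 3.4, there is a surjection $E\to B$ with $E$ equationally compact. Choose a homomorphism $F_{\mathfrak c}\to E$ whose image maps onto $B$. By Lemmas 6.1 and 3.3 it extends to $\Gamma$, so $\Gamma$ surjects onto $B$. Now apply Theorem 5.1 with $N=G(S)$. ∎

*Proof of Theorem C.* Write the given group as $F_{\mathfrak c}/R$. Suppose $\iota(u)$ lies in the normal closure of $\iota(R)$ in $\Gamma$. Then some equation
$$u=\prod_{j=1}^k y_jr_jy_j^{-1},\qquad r_j\in R,$$
in unknowns $y_j$ has a solution in $\Gamma$. By purity it has a solution in $F_{\mathfrak c}$, so $u\in R$. Thus $F_{\mathfrak c}/R$ embeds in the quotient of $\Gamma$ by this normal closure. ∎

*Proof of Theorem D.* The two preceding proofs use only a surjection onto $\Gamma$, which Theorem 5.1 provides for $N$. Composing it with a surjection $\Gamma\to\mathbb Q$ shows that $N$ is not perfect. This composite maps every neighborhood of the identity onto $\mathbb Q$, so it is discontinuous. ∎

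*Proof of Corollary E.* A compact metrizable group is equationally compact and has cardinality at most $\mathfrak c$. Lemmas 6.1 and 3.3 therefore give (1).

Choose an ultrafilter $\mathcal U$ on $J$ containing the complements of all thin sets. It is nonprincipal, and $\Gamma$ surjects onto $H^J/\mathcal U$ for every countable group $H$. The theorems of Löwenheim–Skolem and Łoś now give (3).

For (2), a complex linear algebraic group $\mathbf H$ is defined over a countable algebraically closed subfield $k\subset\mathbb C$. The field $k^J/\mathcal U$ is algebraically closed of cardinality $\mathfrak c$, so it is isomorphic to $\mathbb C$ over $k$. Hence $\mathbf H(\mathbb C)\cong\mathbf H(k)^J/\mathcal U$. ∎

## 7. Countable quotients

Theorem A gives one direction of Theorem B. We prove the other in three steps. The arguments with uncountably many subsets of $\mathbb N$ are of a kind familiar from automatic continuity; compare [Man, Dic].

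### 7.1. Compactly supported classes

**Lemma 7.1.** *If $S$ has infinite genus, every homomorphism $\varphi$ from $G(S)$ to a countable group is trivial on $\mathrm{PMCG}_c(S)$.*

*Proof.* Choose disjoint one-holed tori leaving every compact set, and curves $a_k,b_k$ meeting once in the $k$-th torus. For $X\subset\mathbb N$, let $t_X=\prod_{k\in X}T_{a_k}$. By countability, there are sets $X,Y$ and an index $k\in X\setminus Y$ with $\varphi(t_X)=\varphi(t_Y)$.

Conjugating $T_{b_k}$ by $t_X$ and by $t_Y$ shows that $\varphi(T_{a_k})$ and $\varphi(T_{b_k})$ commute. By the braid relation they are equal. By change of coordinates, the twists about any two curves meeting once have the same image. Any two nonseparating curves are joined by a chain of curves in which consecutive ones meet once. So all nonseparating twists have the same image.

These twists generate $\mathrm{PMCG}_c(S)$, and this group is perfect, being a union of mapping class groups of compact surfaces of genus at least three [FM, §§4.4, 5.1]. Its image is thus both cyclic and perfect, hence trivial. ∎

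### 7.2. Reduction to a direct product

**Proposition 7.2.** *Every countable quotient $Q$ of $G(S)/\mathrm{PMCG}_c(S)$ is a quotient of $\prod_kH_k/\bigoplus_kH_k$ for some sequence of groups $H_k$.*

*Proof.* Let $\widehat G$ be the group of homeomorphisms representing elements of $G(S)$. The induced surjection $\varphi\colon\widehat G\to Q$ kills all compactly supported homeomorphisms. For a relatively compact set $A$, let $H(A)$ be the group of homeomorphisms equal to the identity outside $A$.

Choose $f_1,f_2,\ldots\in\widehat G$ whose images exhaust $Q$. Inductively choose a compact exhaustion $K_n\subset\operatorname{int}K_{n+1}$ such that, for all $j\le n$:

- $K_{n-1}\subset f_j(K_n)$;
- some $h_{j,n}\in H(K_{n+1})$ agrees with $f_j$ on $K_n$.

For $j\le a<b$, put $u^j_{a,b}=h_{j,b}h_{j,a}^{-1}$. This map is the identity on $f_j(K_a)$, so
$$u^j_{a,b}\in H(K_{b+1}\setminus K_{a-1}),\qquad u^j_{a,b}=f_j\ \text{ on }K_b\setminus K_{a+1}.\tag{$*$}$$
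For an infinite set $X\subset\{10,20,30,\dots\}$, define
$$R_X=\prod_{n\in X}H(K_{n+2}\setminus K_{n-2}),\qquad P_X=\prod_{n\in X}H(K_{n^+}\setminus K_{n+1}),$$
where $n^+$ is the successor of $n$ in $X$. Both are subgroups of $\widehat G$.

*We claim that $Q=\varphi(R_X)\varphi(P_X)$ for every $X$.* Fix $j$, and let $u\in R_X$ be the product of the maps $u^j_{n-1,n+1}$ over all sufficiently large $n\in X$. For such $n$, the map $(u^j_{n-1,n+1})^{-1}f_j$ agrees on $K_{n+1}$ with $h_{j,n-1}\in H(K_n)$. The other factors of $u$ are supported inside $K_n$ or outside $K_{n+1}$. Therefore $u^{-1}f_j$ preserves $K_n$ and is the identity on $K_{n+1}\setminus K_n$. It is thus the product of a compactly supported homeomorphism and an element of $P_X$. This proves the claim.

*Next we claim that $\varphi(R_X)$ is central for some $X$.* Take an uncountable family of sets $X$ with pairwise finite intersections. Suppose that for each of them there are $r_X\in R_X$ and an index $j$ such that $\varphi(r_X)$ does not commute with $\varphi(f_j)$. By countability, two distinct sets $X,Y$ have the same index $j$ and the same image $z=\varphi(r_X)=\varphi(r_Y)$.

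Let $v$ be the product of the maps $u^j_{n-3,n+2}$ over all sufficiently large $n\in X$. Deleting finitely many factors from $r_X$ and $r_Y$ does not change their images. After doing so, $(*)$ shows that $v$ agrees with $f_j$ on the support of $r_X$, and that $v$ commutes with $r_Y$. Consequently
$$\varphi(f_j)\,z\,\varphi(f_j)^{-1}=\varphi(vr_Xv^{-1})=\varphi(vr_Yv^{-1})=z,$$
a contradiction.

For $X$ as in the second claim, $(r,p)\mapsto\varphi(r)\varphi(p)$ is a surjective homomorphism $R_X\times P_X\to Q$. It kills the direct sum of the factors. ∎

### 7.3. Countable quotients of direct products

Factoring through finitely many ultraproducts modulo the center, as in the first part of the next proof, follows Bergman [Ber]. The rest of the proof deals with the center.

**Proposition 7.3.** *A countable quotient $Q$ of $\prod_kH_k/\bigoplus_kH_k$ is an ultraproduct image.*

*Proof.* Let $P=\prod_kH_k$, and let $\psi\colon P\to Q$ be the surjection. For $A\subset\mathbb N$, let $P_A$ be the subgroup of elements supported on $A$, and put $Q_A=\psi(P_A)$. Since $P=P_A\times P_{\mathbb N\setminus A}$, the group $Q_A$ is central whenever it is abelian. So the sets $A$ with $Q_A$ abelian form an ideal $\mathcal J$ containing the finite sets.

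Suppose there were infinitely many disjoint sets $A_i\notin\mathcal J$. Choose $a_i,b_i\in P_{A_i}$ with noncommuting images. Then $\psi(\prod_{i\in X}a_i)$ commutes with $\psi(b_i)$ exactly when $i\notin X$, and $Q$ would be uncountable. Hence the Boolean algebra $\mathcal P(\mathbb N)/\mathcal J$ is finite. That is, there are distinct nonprincipal ultrafilters $\mathcal U_1,\dots,\mathcal U_r$, with $r\ge0$, such that $\mathcal J$ consists of the sets lying in none of them.

Put $K=\bigcup_{A\in\mathcal J}P_A$ and $Z=\psi(K)$. Then $P/K$ is a product of $r$ ultraproducts, and $Z$ is central. We write $Z$ additively and show that it is algebraically compact.

*For each $A\in\mathcal J$ there is $m\geq1$ such that $mQ_A$ is divisible.* If not, there are integers $1=m_0\mid m_1\mid m_2\mid\cdots$ and elements $a_i\in P_A$ with $m_i\psi(a_i)\notin m_{i+1}Q_A$. For $\varepsilon\in\{0,1\}^{\mathbb N}$, consider the equations
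$$x_i=a_i^{\varepsilon_i}\,x_{i+1}^{\,m_{i+1}/m_i}\qquad(i\ge0).$$
They can be solved in $P_A$ modulo the direct sum: in coordinate $k$, set $x_i=1$ for $i>k$ and solve backwards. For every $l$,
$$\psi(x_0)\equiv\sum_{i\le l}\varepsilon_im_i\psi(a_i)\pmod{m_{l+1}Q_A}.$$
Distinct sequences $\varepsilon$ therefore give distinct elements of $Q$, a contradiction.

Let $D$ be the largest divisible subgroup of $Z$. For $A\in\mathcal J$, we have shown that the exponent $e(A)$ of $(Q_A+D)/D$ is finite. *These exponents are bounded.* Otherwise, since $e(A\cup B)\le e(A)\,e(B\setminus A)$, we could choose disjoint sets $A_i\in\mathcal J$ with $e(A_i)\to\infty$. Divide the indices into $r+1$ infinite classes. The union of the $A_i$ over one of these classes lies in none of the $\mathcal U_j$. It is then a member of $\mathcal J$ with infinite exponent, a contradiction.

Thus $Z$ is the direct sum of a divisible group and a bounded group, so it is algebraically compact [Fuc, Chapter VII].

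The image of $K$ in the abelianization $P^{\mathrm{ab}}$ is the directed union of the direct summands $P_A^{\mathrm{ab}}$, for $A\in\mathcal J$. It is therefore a pure subgroup, and $\psi|_K$ factors through it. By algebraic compactness, $\psi|_K$ extends to a homomorphism $\chi\colon P\to Z$. Since $Z$ is central,
$$(P/K)\times Z\longrightarrow Q,\qquad (xK,z)\longmapsto\psi(x)\chi(x)^{-1}z,$$
is a well-defined surjective homomorphism. By Lemma 3.4, its domain is a quotient of an equationally compact group. Applying that lemma again shows that $Q$ is an ultraproduct image. ∎

*Proof of Theorem B.* Theorem A and Propositions 7.2 and 7.3 prove the statement for $G(S)/\mathrm{PMCG}_c(S)$. In infinite genus, Lemma 7.1 shows that this group has the same countable quotients as $G(S)$. ∎

## 8. Questions

Theorem B turns the study of countable quotients into a problem that involves no surfaces. It does not give an intrinsic description of the groups that occur. Also, its proof uses countability in an essential way.

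**Question 8.1.** Suppose a group is a quotient of $G(S)$ for every infinite-type surface $S$. Must it be an ultraproduct image?

When $S$ has at least two ends accumulated by genus, handle shifts move some end-separating curves off themselves. Our construction then need not extend from $G(S)$ to the whole pure mapping class group.

**Question 8.2.** For such a surface, what are the countable quotients of $\mathrm{PMCG}(S)$?

## Appendix: The Loch Ness monster

We prove Theorem 5.1 for $L$ by adding a puncture, as in the appendix of [Dom]. Let $L^*$ be $L$ with a point removed. That appendix provides the Birman exact sequence
$$1\to\pi_1(L)\to\mathrm{MCG}(L^*)\xrightarrow{\ p\ }\mathrm{MCG}(L)\to1.$$
Here $\mathrm{MCG}(L^*)=G(L^*)$ and $\mathrm{MCG}(L)=G(L)$ by [PV], and $p$ is continuous.

Let $N$ be an uncountable closed normal subgroup of $G(L)$. Then $p^{-1}(N)$ is such a subgroup of $G(L^*)$. Since $L^*$ has two ends, Section 5 gives a homomorphism $\Phi^*\colon G(L^*)\to\Gamma$ for this subgroup.

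Point-pushing maps are products of Dehn twists, so $\Phi^*$ kills them. It therefore descends to a homomorphism $\Phi\colon G(L)\to\Gamma$. Every compactly supported class of $L$ has a compactly supported lift, so $\Phi$ is trivial on $\mathrm{PMCG}_c(L)$. Finally, if $V$ is a neighborhood of the identity in $N$, then $p^{-1}(V)$ is one in $p^{-1}(N)$. Hence $\Phi(V)=\Phi^*(p^{-1}(V))=\Gamma$. ∎
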